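\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
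\DeclareMathOperator{\Aut}{Aut}

\title{Strict Picard 2-categories with prescribed objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gurski, Johnson, Osorno and Stephan showed that some stable 2-types are not modeled by any strict skeletal Picard 2-category. We determine exactly which ones are: $X$ has such a model if and only if $\eta^2$ annihilates $\pi_0X$ and the Toda bracket $\langle x,2,\eta\rangle$ contains zero for every $x\in\pi_0X$ with $2x=0$. We also classify these models up to equivalence. Both results come from a necessary and sufficient condition for $X$ to have a strict model with an arbitrary prescribed monoid of objects. Further consequences are that all cells can be given strict inverses precisely when $\eta^2$ annihilates $\pi_0X$, and that every stable 2-type has a strict model whose objects commute.
\end{abstract}

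\maketitle

\section{Introduction}

Picard 2-categories are algebraic models for stable 2-types, the spectra whose homotopy groups lie in degrees $0$, $1$ and $2$ \cite{GJO19}. Every such model can be made \emph{strict}, that is, replaced by a permutative Gray-monoid \cite{SP,GJO17}. Strictification greatly enlarges the collection of objects, and this paper asks how much of the enlargement is necessary.

We do three things. First, we characterize the stable 2-types that have a strict skeletal model, and we classify those models. Second, we give a criterion for a stable 2-type to have a strict model with any given monoid of objects. Third, we use the criterion to decide when inverses can be made strict, and to exhibit a restricted class of strict Picard 2-categories that still models every stable 2-type.

\subsection{Background and motivation}

Johnson and Osorno proved that each Picard category is equivalent to a strict skeletal one \cite[Theorem 2.2]{JO}. Gurski, Johnson, Osorno and Stephan found that this fails one dimension higher. For a stable 2-type $X$, multiplication by the Hopf map $\eta$ defines homomorphisms
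\[
q_0\colon \pi_0X/2\to\pi_1X,\qquad q_1\colon\pi_1X/2\to\pi_2X,
\]
which encode the Postnikov data called $k_0$ and $k_1i_1$ in \cite{GJOS}.

\begin{thm}[{\cite[\S3.2]{GJOS}}]\label{thm:gjos}
If $X$ is modeled by a strict skeletal Picard 2-category and $q_0$ is surjective, then $q_1=0$. In particular, the 2-truncation of the sphere spectrum has no strict skeletal model.
\end{thm}

The introduction of \cite{GJOS} raises three related problems. One is to describe the remaining data connecting $\pi_0$ to $\pi_2$. Another is whether simplifications such as strict inverses lose homotopical information. The last is to find a class of models lying between the strict ones and the strict skeletal ones that captures all stable 2-types.

\subsection{Strict skeletal models}

Our first result replaces Theorem~\ref{thm:gjos} by a necessary and sufficient condition, with no hypothesis on $q_0$.

\begin{mainthm}[Corollary~\ref{cor:skeletal}]\label{A}
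A stable 2-type $X$ is modeled by a strict skeletal Picard 2-category if and only if
\begin{enumerate}
\item $x\eta^2=0$ for all $x\in\pi_0X$, and
\item $0\in\langle x,2,\eta\rangle$ for all $x\in\pi_0X$ with $2x=0$.
\end{enumerate}
\end{mainthm}

The second obstruction is invisible to $k_0$ and $k_1i_1$. It is nonzero for a spectrum with $\pi_1=0$ (Example~\ref{ex:sq2sq1}). When both obstructions vanish, one further invariant completes the classification.

\begin{mainthm}[Theorem~\ref{thm:classification}]\label{B}
Equivalence classes of strict skeletal Picard 2-categories correspond bijectively to isomorphism classes of tuples $(A,B,C,q_0,q_1,t)$ consisting of abelian groups $A,B,C$ and homomorphisms
\[
q_0\colon A/2\to B,\qquad q_1\colon B/2\to C,\qquad t\colon\ker q_0\to C/2
\]
such that $q_1q_0=0$. The groups are $\pi_0,\pi_1,\pi_2$, and $t(x)=\langle x,\eta,2\rangle$.
\end{mainthm}

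\subsection{Prescribing the objects}

The objects of a strict Picard 2-category form a monoid that surjects onto $\pi_0$, and the skeletal case is the one in which this surjection is bijective. We treat all monoids at once. Let $P_M$ be the initial permutative category with monoid of objects $M$, and let $K$ denote $K$-theory.

\begin{mainthm}[Theorem~\ref{thm:monoid}]\label{C}
Let $X$ be a stable 2-type and $\varphi\colon M\to\pi_0X$ a surjection of monoids. Then $X$ has a strict model with monoid of objects $M$, in which $x$ represents $\varphi(x)$, if and only if $\varphi$ is induced by a map of spectra $KP_M\to X$. Such a model can be chosen so that all 1-cells have strict inverses.
\end{mainthm}

For a group $G$ this lifting problem can be solved explicitly in terms of $G^{\ab}$ (Theorem~\ref{thm:group}). We also obtain the following answers to the last two problems above.

\begin{mainthm}[Corollary~\ref{cor:inverses}, Theorem~\ref{thm:commutative}]\label{D}
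Let $X$ be a stable 2-type.
\begin{enumerate}
\item $X$ has a strict model in which all objects, 1-cells and 2-cells have strict inverses if and only if $\eta^2$ annihilates $\pi_0X$.
\item $X$ always has a strict model with strictly invertible 1-cells and monoid of objects $\bZ^{(I)}\times\bN^{(J)}$, in which every class $x$ with $x\eta^2=0$ is represented by a strictly invertible object. No other class is so represented in any strict model.
\end{enumerate}
\end{mainthm}

For a general monoid we leave Theorem~\ref{C} in the form of a lifting problem, and we make no claims in dimensions above two.

\subsection{Relation to earlier work}

The necessity of condition (1) in Theorem~\ref{A} is implicit in \cite{GJOS}. The proof there uses skeletality only to obtain an equation $xx^*=e$, and it shows that $q_1$ vanishes on the image of $q_0$. It therefore also contains the negative assertions of Theorem~\ref{D}. We derive these facts differently. To our knowledge, condition (2) and the existence statements are new.

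Braunling \cite{Bra} solved the analogous skeletalization problem for braided categorical groups, where an obstruction also appears. Baues studied the classification of stable 2-types themselves \cite[\S10.5]{Bau}. The point of Theorem~\ref{B} is to identify those that arise from strict skeletal 2-categories.

Our main construction borrows the premonoidal categories of Power and Robinson \cite{PR}, and the observation of Levy, Power and Thielecke \cite{LPT} that such a structure can be recovered from a one-sided action. Its normal form argument is modeled on the one for HNN extensions and on Newman's lemma \cite{New}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes definitions and states the results we quote. In Section~\ref{sec:homotopy} we prove Theorems~\ref{A}--\ref{D}, assuming a strictification theorem (Theorem~\ref{thm:change}). Section~\ref{sec:quotients} constructs quotients of permutative Gray-monoids, and Section~\ref{sec:words} uses them to prove the strictification theorem.

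\section{Permutative Gray-monoids and their objects}\label{sec:prelim}

We write monoidal products by concatenation, with unit $e$. The symbol $\circ$ denotes composition of 1-cells, while $*$ and $\cdot$ denote horizontal and vertical composition of 2-cells.

\subsection{Permutative Gray-monoids}

It is convenient to isolate the one-dimensional part of the structure.

\begin{defn}
In this paper, a \emph{premonoidal category} is a category with the following data. The objects form a monoid. There are functors $a(-)$ and $(-)a$, called \emph{whiskerings}, which extend the multiplication and define commuting strict left and right actions of this monoid. Finally, there are morphisms $\beta_{a,b}\colon ab\to ba$ such that
\begin{itemize}
\item[(P1)] $\beta_{b,a}\circ\beta_{a,b}=\id$, \ $\beta_{e,a}=\id$, \ and $\beta_{a,bc}=(b\beta_{a,c})\circ(\beta_{a,b}c)$;
\item[(P2)] $\beta_{a',b}\circ(fb)=(bf)\circ\beta_{a,b}$ for every $f\colon a\to a'$.
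\end{itemize}
A \emph{strict map} is a functor preserving all of these data.
\end{defn}

The interchange law $(fb')\circ(ag)=(a'g)\circ(fb)$ is not required. It does hold when $f$ is a symmetry, because $\beta_{a,b}c=(b\beta_{c,a})\circ\beta_{a,bc}$ is natural in $c$. By (P2) it also holds when $g$ is a symmetry. A permutative category is a premonoidal category in which interchange always holds.

\begin{defn}
A \emph{permutative Gray-monoid} is a 2-category $\cD$ whose underlying category is premonoidal, with the following additional structure. The whiskerings extend to commuting strict actions by 2-functors, and (P2) holds for 2-cells. For $f\colon a\to a'$ and $g\colon b\to b'$ there is an invertible 2-cell
\[
\Sigma_{f,g}\colon(fb')\circ(ag)\Rightarrow(a'g)\circ(fb).
\]
These cells satisfy the following axioms.
\begin{itemize}
\item[(G1)] $\Sigma_{f,g}$ is natural for 2-cells in each variable. In each variable it takes identities to identities and composites to pastings.
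\item[(G2)] $\Sigma_{cf,g}=c\Sigma_{f,g}$, \ $\Sigma_{fc,g}=\Sigma_{f,cg}$, \ and $\Sigma_{f,gc}=\Sigma_{f,g}c$.
\item[(G3)] $\beta_{a',b'}*\Sigma_{f,g}=\Sigma_{g,f}^{-1}*\beta_{a,b}$.
\item[(G4)] $\Sigma_{f,g}$ is an identity if $f$ or $g$ is a component of $\beta$.
\end{itemize}
A \emph{strict map} is a 2-functor preserving all of this structure. We call $\cD$ a \emph{strict Picard 2-category} if its 2-cells are invertible, its 1-cells are equivalences, and its objects are invertible up to equivalence. It is \emph{skeletal} if equivalent objects are equal.
\end{defn}

This is the definition of \cite{GJOS} written out in components. Equivalently, it is the quasistrict structure of \cite{SP}; see \cite[\S3]{GJO17} and \cite{Bar}. A permutative category $P$ gives a permutative Gray-monoid $dP$ with only identity 2-cells.

\begin{constr}\label{con:pullback}
Let $U$ be a strict map from a premonoidal category $W$ to the underlying premonoidal category of a permutative Gray-monoid $\cD$. Declare the 2-cells $f\Rightarrow g$ between parallel morphisms of $W$ to be the 2-cells $Uf\Rightarrow Ug$, and put $\Sigma_{f,g}=\Sigma_{Uf,Ug}$. The axioms are inherited from $\cD$, so we obtain a permutative Gray-monoid $\cW$ with a locally fully faithful strict map to $\cD$.

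In particular, a monoid homomorphism $h\colon M\to\ob\cD$ gives a permutative Gray-monoid $h^*\cD$ with objects $M$ and hom-categories $\cD(hx,hy)$. The map $h^*\cD\to\cD$ is a biequivalence if every object of $\cD$ is equivalent to some $hx$.
\end{constr}

\begin{lem}\label{lem:structural}
Call a 1-cell of $\cD$ \emph{structural} if it is a composite of 1-cells $a\beta_{b,c}a'$. The structural 1-cells form a permutative groupoid $S(\cD)$ with the same objects as $\cD$, and the inclusion $dS(\cD)\to\cD$ is a strict map.
\end{lem}

\begin{proof}
By (G1), (G2) and (G4), the cell $\Sigma_{f,g}$ is an identity whenever $f$ or $g$ is structural. Structural 1-cells are strictly invertible by (P1).
\end{proof}

\subsection{Permutative groupoids}

\begin{notn}
Fix a monoid $M$. Permutative categories with monoid of objects $M$, and strict maps that are the identity on objects, are the models of a many-sorted algebraic theory. We write $P_M$ for the initial one. Its morphisms are composites of whiskered symmetries, so it is a groupoid.
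\end{notn}

For a permutative groupoid $P$, we write $[x]\in\pi_0KP$ for the class of an object. The group completion theorem \cite{MS} identifies $H_*(\Omega^\infty KP)$ with $H_*(BP)[\pi_0^{-1}]$. We say that $P$ has \emph{faithful translations} if every functor $a(-)$ is faithful. This holds for Picard categories, and it can always be arranged.

\begin{lem}\label{lem:faithful}
Let $\overline P$ be the quotient of $P$ that identifies parallel morphisms $f,f'$ whenever $af=af'$ for some object $a$. Then $\overline P$ is a permutative groupoid with faithful translations, and $KP\to K\overline P$ is a stable equivalence.
\end{lem}

\begin{proof}
The objects $a$ with $af=af'$ form a two-sided ideal, since $abf$ is obtained from $baf$ by composing with symmetries. Thus finitely many identifications have a common witness, and the first assertion follows.

The induced map on the chains of the nerves is surjective, and every element of its kernel is killed by some translation. If a cycle of $\overline P$ lifts to a chain $z$, then some translate $az$ is a cycle. If a cycle $z$ of $P$ becomes a boundary in $\overline P$, then some translate $az$ is a boundary. Hence the map is a homology isomorphism after inverting $\pi_0$. So $\Omega^\infty KP\to\Omega^\infty K\overline P$ is a homology isomorphism of infinite loop spaces, and therefore an equivalence.
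\end{proof}

\subsection{$K$-theory}

We quote the following results.
\begin{itemize}
\item[(K1)] The functor $K$ from permutative Gray-monoids to connective spectra sends biequivalences to stable equivalences, and $K(dP)\simeq KP$. If $\cD$ is strict Picard, then $K\cD$ is a stable 2-type and $\pi_0K\cD$ is the group of equivalence classes of objects. A strict map of strict Picard 2-categories is a biequivalence if it induces a stable equivalence \cite{GJO17}, \cite[\S3.1]{GJOS}.

\item[(K2)] Every symmetric monoidal bicategory is equivalent to a permutative Gray-monoid. Every symmetric monoidal pseudofunctor $\cD\to\cD'$ between permutative Gray-monoids is represented, up to symmetric monoidal equivalence, by a span of strict maps $\cD\leftarrow\cE\to\cD'$ whose left leg is a biequivalence \cite{SP}, \cite[\S3.1]{GJO17}. In particular, it induces a map $K\cD\to K\cD'$ in the stable homotopy category.

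\item[(K3)] Every stable 2-type is equivalent to $K\cD$ for a strict Picard 2-category $\cD$. For strict Picard 2-categories $\cD$ and $\cD'$, every homotopy class $K\cD\to K\cD'$ is induced by a symmetric monoidal pseudofunctor \cite{GJO19}.

\item[(K4)] If $P$ is a permutative groupoid with faithful translations, there is a symmetric monoidal pseudofunctor from $dP$ to a Picard 2-category that induces isomorphisms on $\pi_iK$ for $i\le2$. It is the map to Quillen's group completion $P^{-1}P$, followed by the map to the Whitehead 2-groupoid of its nerve; see \cite{Gra}, \cite[\S5]{GJO19} and \cite[\S1]{GJO20}.

\item[(K5)] Every stable 1-type is equivalent to $KP$ for a skeletal permutative Picard category $P$ \cite{JO}.
\end{itemize}

\begin{prop}\label{prop:span}
Let $P$ be a permutative groupoid with faithful translations, $\cD$ a strict Picard 2-category, and $f\colon KP\to K\cD$ a map. There are strict maps
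\[
dP\xleftarrow{\ p\ }\cE\xrightarrow{\ F\ }\cD
\]
such that $p$ is a biequivalence and $[Fy]=f_*[py]$ for every object $y$ of $\cE$.
\end{prop}

\begin{proof}
By (K4) and (K2), there is a symmetric monoidal pseudofunctor $\lambda\colon dP\to\cL$ with $\cL$ strict Picard, such that $K\lambda$ is the 2-truncation of $KP$. Since $K\cD$ is 2-truncated, $f$ factors through $K\lambda$. By (K3), the resulting map $K\cL\to K\cD$ is induced by a symmetric monoidal pseudofunctor $\mu$. Apply (K2) to $\mu\lambda$.
\end{proof}

If $P$ is Picard we may take $\cL=dP$. Thus (K4) is not needed for our results on skeletal models and groups of objects.

\section{Stable homotopy theory of strict models}\label{sec:homotopy}

We first determine which homomorphisms into $\pi_0X$ are induced by maps from stable 1-types. We then relate this question to strict models and derive the main results.

\begin{notn}
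For an abelian group $A$, write $A/2$ for $A/2A$ and $A[2]$ for the 2-torsion subgroup. Let $\bS A$ be a Moore spectrum for $A$, and put $T(A)=\tau_{\le1}\bS A$. Multiplication by $\eta$ identifies $\pi_1T(A)$ with $A/2$.
\end{notn}

We use the natural isomorphisms $[HA,\Sigma HB]\cong\Ext(A,B)$ and $[HA,\Sigma^2HB]\cong\Hom(A/2,B)$. Under the second, the $k$-invariant of a stable 1-type is multiplication by $\eta$ \cite{EM}, \cite[\S3]{GJOS}.

\subsection{Maps out of stable 1-types}

Choose $\tilde\eta\in\pi_2(\bS/2)$ mapping to $\eta$ under the pinch map $\rho\colon\bS/2\to\Sigma\bS$. An element $x\in(\pi_0X)[2]$ extends to a map $\bar x\colon\bS/2\to X$, and the Toda bracket is the coset
\[
\langle x,2,\eta\rangle=\bar x\tilde\eta+(\pi_1X)\eta\subseteq\pi_2X.
\]
Changing $\bar x$ or $\tilde\eta$ does not change this coset, and it is natural in $X$.

\begin{prop}\label{prop:onetype}
Let $X$ be a stable 2-type and $\varphi\colon A\to\pi_0X$ a homomorphism of abelian groups. The following are equivalent.
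\begin{enumerate}
\item $\varphi$ is induced by a map $Y\to X$, where $Y$ is a stable 1-type with $\pi_0Y=A$.
\item $\varphi(a)\eta^2=0$ for all $a\in A$, and $0\in\langle\varphi(a),2,\eta\rangle$ for all $a\in A[2]$.
\item $\varphi$ is induced by a map $T(A)\to X$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (1). Naturality shows that (1) implies (2), since $\pi_2Y=0$.

Assume (2). We use the two universal coefficient sequences
\begin{gather*}
0\to\Ext(A,\pi_1X)\to[\bS A,X]\to\Hom(A,\pi_0X)\to0,\\
0\to A/2\xrightarrow{\ \eta^2\ }\pi_2\bS A\to A[2]\to0,
\end{gather*}
both of which are natural for maps of Moore spectra. Choose a basis $(a_i)$ of the $\mathbb F_2$-vector space $A[2]$, and maps $m_i\colon\bS/2\to\bS A$ extending the $a_i$. By the second sequence, $\pi_2\bS A$ is generated by $A\eta^2$ and the elements $m_i\tilde\eta$.

Choose $f\colon\bS A\to X$ inducing $\varphi$. By hypothesis, $fm_i\tilde\eta=y_i\eta$ for some $y_i\in\pi_1X$. The restriction
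\[
\Ext(A,\pi_1X)\to\Ext(A[2],\pi_1X)=\prod_i\pi_1X/2
\]
is surjective. So there is a map $h\colon\bS A\to X$ that is zero on $\pi_0$ and satisfies $hm_i=y_i\rho$ for all $i$. Then $f-h$ induces $\varphi$, and it kills both $A\eta^2$ and every $m_i\tilde\eta$. It is therefore zero on $\pi_2$.

Since $X$ is 2-truncated, $[\tau_{\ge2}\bS A,X]=\Hom(\pi_2\bS A,\pi_2X)$. Hence $f-h$ is null on $\tau_{\ge2}\bS A$, and it factors through $T(A)$.
\end{proof}

\subsection{Models with prescribed objects}

\begin{defn}
Let $\varphi\colon M\to\pi_0X$ be a surjection of monoids. A \emph{strict model of $X$ on $(M,\varphi)$} is a strict Picard 2-category $\cD$ with $\ob\cD=M$, together with an equivalence $K\cD\simeq X$ carrying $[x]$ to $\varphi(x)$ for each $x\in M$.
\end{defn}

All of our existence results rest on the next theorem. Its proof occupies Sections~\ref{sec:quotients} and~\ref{sec:words}, which use nothing from the present section.

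\begin{thm}\label{thm:change}
Let $P$ be a permutative groupoid with faithful translations and $\cD$ a strict Picard 2-category. Let
\[
dP\xleftarrow{\ p\ }\cE\xrightarrow{\ F\ }\cD
\]
be strict maps such that $p$ is a biequivalence and every object of $\cD$ is equivalent to some $Fy$. Then there is a strict Picard 2-category $\cN$ with $\ob\cN=\ob P$ whose 1-cells all have strict inverses. It is joined to $\cD$ by a zigzag of strict biequivalences under which $[py]$ corresponds to $[Fy]$.
\end{thm}

\begin{thm}\label{thm:monoid}
Let $X$ be a stable 2-type and $\varphi\colon M\to\pi_0X$ a surjection of monoids. The following are equivalent.
\begin{enumerate}
\item $X$ has a strict model on $(M,\varphi)$.
\item $X$ has a strict model on $(M,\varphi)$ whose 1-cells all have strict inverses.
\item There is a map $KP_M\to X$ sending $[x]$ to $\varphi(x)$ for each $x\in M$.
\end{enumerate}
\end{thm}

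\begin{proof}
Clearly (2) implies (1). Given a model $\cD$ as in (1), Lemma~\ref{lem:structural} and initiality provide strict maps $dP_M\to dS(\cD)\to\cD$ that are the identity on objects. Applying $K$ gives (3).

Assume (3), and choose a strict Picard 2-category $\cD$ with $K\cD\simeq X$. Lemma~\ref{lem:faithful} gives a map $K\overline{P_M}\to K\cD$ inducing $\varphi$. Proposition~\ref{prop:span} turns it into a span. Since $\varphi$ is surjective, Theorem~\ref{thm:change} applies to this span and gives (2).
\end{proof}

\begin{thm}\label{thm:group}
Let $G$ be a group and $\varphi\colon G\to\pi_0X$ a surjection. Then $X$ has a strict model on $(G,\varphi)$ if and only if $\eta^2$ annihilates $\pi_0X$ and $0\in\langle\varphi(a),2,\eta\rangle$ for all $a\in G^{\ab}[2]$.
\end{thm}

\begin{proof}
The category $P_G$ is Picard, and its group of isomorphism classes is $G^{\ab}$. Thus $KP_G$ is a stable 1-type with $\pi_0=G^{\ab}$. Necessity now follows from Theorem~\ref{thm:monoid} and Proposition~\ref{prop:onetype}.

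Conversely, Proposition~\ref{prop:onetype} gives a map $T(G^{\ab})\to X$ inducing $\varphi$. By (K5), $T(G^{\ab})\simeq KZ$ for a permutative category $Z$ with group of objects $G^{\ab}$. Pulling $Z$ back along $G\to G^{\ab}$ and using initiality, we get a strict map $P_G\to Z$. Apply Theorem~\ref{thm:monoid} to the composite $KP_G\to KZ\to X$.
\end{proof}

\begin{cor}\label{cor:inverses}
A stable 2-type $X$ has a strict model in which all cells have strict inverses if and only if $\eta^2$ annihilates $\pi_0X$.
\end{cor}

\begin{proof}
Necessity is part of Theorem~\ref{thm:group}. For sufficiency, take $G$ to be free abelian and use part (2) of Theorem~\ref{thm:monoid}.
\end{proof}

\subsection{Application to strict skeletal Picard 2-categories}

A strict skeletal model of $X$ is the same as a strict model on $(\pi_0X,\id)$. Theorem~\ref{thm:group} and Proposition~\ref{prop:onetype} therefore give the following.

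\begin{cor}\label{cor:skeletal}
For a stable 2-type $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has a strict skeletal model.
\item $\eta^2$ annihilates $\pi_0X$, and $0\in\langle x,2,\eta\rangle$ for all $x\in(\pi_0X)[2]$.
\item Some map $T(\pi_0X)\to X$ induces the identity on $\pi_0$.
\end{enumerate}
\end{cor}

Since $\eta^2$ acts as $q_1q_0$, this contains Theorem~\ref{thm:gjos}. The 2-truncated sphere fails only the first condition in (2). The next example fails only the second.

\begin{example}\label{ex:sq2sq1}
Let $X$ be the fiber of $Sq^2Sq^1\colon H\bZ/2\to\Sigma^3H\bZ/2$, and let $x$ generate $\pi_0X$. Here $\pi_1X=0$, so $q_0$ and $q_1$ vanish.

If $\langle x,2,\eta\rangle$ contained zero, then $\bar x$ would extend over the cofiber of $\tilde\eta$. In that cofiber, $Sq^2Sq^1$ is nonzero on the bottom cohomology class. This is impossible for a class that lifts to $X$. So $X$ has no strict skeletal model. By Theorem~\ref{thm:group}, it does have a strict model with group of objects $\bZ/4$.
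\end{example}

We turn to the classification. Let $C\eta$ be the cofiber of $\eta$. The group $\pi_2C\eta$ is infinite cyclic, generated by a class $\zeta$ of degree $2$ on the top cell. If $x\in\pi_0X$ and $x\eta=0$, extend $x$ to $\hat x\colon C\eta\to X$ and put
\[
t(x)=\hat x\zeta\in\pi_2X/2.
\]
This is the bracket $\langle x,\eta,2\rangle$. It is independent of $\hat x$ and natural in $X$.

\begin{thm}\label{thm:classification}
For a strict skeletal Picard 2-category $\cD$, the function $t$ of $K\cD$ descends to a homomorphism $\ker q_0\to\pi_2/2$. The assignment $\cD\mapsto(\pi_0,\pi_1,\pi_2,q_0,q_1,t)$ induces the bijection stated in Theorem~\ref{B}.
\end{thm}

\begin{proof}
By (K1)--(K3), it suffices to classify the spectra that satisfy Corollary~\ref{cor:skeletal}. Fix $A$ and put $V=A/2$. Given a stable 1-type $Y$ and a map $j\colon HV\to Y$, let $X_j$ be the homotopy pushout of
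\[
T(A)\longleftarrow\Sigma HV\xrightarrow{\ \Sigma j\ }\Sigma Y.
\]
Then $\pi_0X_j=A$, the 0-connected cover of $X_j$ is $\Sigma Y$, and $X_j$ satisfies condition (3) of the corollary. Conversely, a map $T(A)\to X$ as in (3) restricts to a map $\Sigma j$ of 0-connected covers. Both covers have cofiber $HA$, so $X\simeq X_j$.

Write $B=\pi_0Y$ and $C=\pi_1Y$. For $X_j$ we have $q_0=\pi_0j$, while $q_1$ is the $k$-invariant of $Y$. The latter can be any homomorphism $B/2\to C$, and it determines $Y$. The Postnikov sequence of $Y$ gives an exact sequence
\[
0\to\Ext(V,C)\to[HV,Y]\to\Hom(V,B)\xrightarrow{\ q_1\circ-\ }\Hom(V,C).
\]
Thus a homomorphism $q_0$ is realized by some $j$ exactly when $q_1q_0=0$.

Put $V_0=\ker q_0$. The restriction of $j$ to $HV_0$ is zero on $\pi_0$, so it is given by a unique class
\[
t_j\in\Ext(V_0,C)=\Hom(V_0,C/2).
\]
Every class occurs for some $j$ with the given $q_0$, because $\Ext(V,C)\to\Ext(V_0,C)$ is surjective.

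Suppose that $j$ and $j'$ have the same $q_0$ and that $t_j=t_{j'}$. Then $j'-j$ is a class in $\Ext(V,C)$ that vanishes on $V_0$. It therefore comes from $\Ext(\operatorname{im}q_0,C)$, and hence from some $\epsilon\in\Ext(B,C)$. Adding the composite
\[
Y\to HB\xrightarrow{\ \epsilon\ }\Sigma HC\to Y
\]
to the identity gives an automorphism of $Y$ that carries $j$ to $j'$. So $X_j\simeq X_{j'}$.

It remains to show that $t(x)=t_j(v)$ whenever $x\in A$ has image $v\in V_0$. Consider first $A=\bZ$ and $Y=\Sigma H\bZ$. Then $j$ is either zero or the Bockstein $b$, and $X_0=H\bZ\vee\Sigma^2H\bZ$ has $t=0$. The spectrum $\tau_{\le2}C\eta$ has these homotopy groups, satisfies condition (2) of Corollary~\ref{cor:skeletal}, and has $t(1)\neq0$. It must therefore be $X_b$, and the formula holds in this case.

In general, let $c\in C$ represent $t_j(v)$. The element $x$ defines a map $T(\bZ)\to T(A)$, which induces $v\colon\bZ/2\to V$ on $\pi_1$. The map $j\circ Hv$ is the composite
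\[
H\bZ/2\xrightarrow{\ b\ }\Sigma H\bZ\xrightarrow{\ c\ }\Sigma HC\to Y.
\]
We obtain a map of pushouts $X_b\to X_j$ that induces $x$ on $\pi_0$ and $c$ on $\pi_2$. By naturality, $t(x)=c$ modulo $2$.
\end{proof}

\subsection{Models for all stable 2-types}

A class on which $\eta^2$ acts nontrivially forces every strict model to be large. Let $\fS$ be the permutative groupoid with objects $\bN$ and automorphism groups the symmetric groups $\fS_n$. Recall that $K\fS\simeq\bS$ \cite{Seg}.

\begin{prop}\label{prop:large}
Let $x$ be an object of a strict Picard 2-category $\cD$ with $[x]\eta^2\ne0$. Then $x$ has no strict inverse, the powers $x^n$ are distinct, and each $\fS_n$ acts faithfully on $x^n$ by structural 1-cells.
\end{prop}

\begin{proof}
The strictly invertible objects span a Picard subcategory of $S(\cD)$. Its $K$-theory has $\pi_2=0$, so it does not contain $x$.

Let $R_n$ be the kernel of $\fS_n\to\Aut_{S(\cD)}(x^n)$, and let $Q$ be the quotient of $\fS$ with automorphism groups $\fS_n/R_n$. The map $[x]\colon\bS\to K\cD$ factors through $KQ$. Suppose that some $R_n$ is nontrivial. Then $R_m$ contains the alternating group for all large $m$, so $\Gamma=\operatorname{colim}\fS_m/R_m$ is abelian. The group completion theorem gives a homology isomorphism $B\Gamma\to\Omega_0^\infty KQ$. Both spaces are simple, so $\pi_2KQ=0$. This contradicts $[x]\eta^2\neq0$.

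Finally, suppose that two powers of $x$ coincide. Then $u=x^n$ is idempotent for some $n\ge1$. Whiskering $\beta_{u,uu}=(u\beta_{u,u})\circ(\beta_{u,u}u)$ by $u$ on both sides shows that the automorphism $u\beta_{u,u}u$ equals its own square. It is therefore the identity. But it is the image of a nontrivial element of $\fS_{4n}$, a contradiction.
\end{proof}

\begin{cor}
A stable 2-type $X$ has a strict model with finitely many objects if and only if $\pi_0X$ is finite and is annihilated by $\eta^2$.
\end{cor}

\begin{proof}
Necessity follows from Proposition~\ref{prop:large}. Conversely, let $n\geq 1$ annihilate $\pi_0X$. A surjection $(\bZ/2n)^k\to\pi_0X$ kills the 2-torsion of its source, so Theorem~\ref{thm:group} applies.
\end{proof}

\begin{thm}\label{thm:commutative}
Every stable 2-type $X$ has a strict model with strictly invertible 1-cells and monoid of objects $\bZ^{(I)}\times\bN^{(J)}$, for some sets $I$ and $J$, in which the strictly invertible objects represent exactly the classes annihilated by $\eta^2$.
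\end{thm}

\begin{proof}
Choose a surjection from $A=\bZ^{(I)}$ onto the kernel of $\eta^2\colon\pi_0X\to\pi_2X$. As $A[2]=0$, Proposition~\ref{prop:onetype} and (K5) realize it by a map $KZ\to X$, where $Z$ is a permutative category with group of objects $A$.

Choose also a surjection $\bN^{(J)}\to\pi_0X$. Let $Q$ be the restricted product of $J$ copies of $\fS$, which has monoid of objects $\bN^{(J)}$. Since $KQ\simeq\bigvee_J\bS$, this surjection is realized by a map $KQ\to X$.

For $M=\bZ^{(I)}\times\bN^{(J)}$, apply Theorem~\ref{thm:monoid} to
\[
KP_M\to K(Z\times Q)\simeq KZ\vee KQ\to X.\qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:large}, this completes the proof of Theorem~\ref{D}.

\begin{example}
The same argument gives a strict model of $\tau_{\le2}\bS$ on $\bN\times\bZ$ with $\varphi(m,n)=m+2n$. By Proposition~\ref{prop:large}, no object of odd degree is strictly invertible in any strict model of $\tau_{\le2}\bS$.
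\end{example}

\section{Quotients of permutative Gray-monoids}\label{sec:quotients}

In this section we give conditions under which objects and 1-cells of a permutative Gray-monoid can be identified without changing its equivalence type.

\begin{defn}\label{def:system}
Let $\cW$ be a permutative Gray-monoid. Let $\pi$ be a strict map from its underlying premonoidal category to a premonoidal category $N$, and suppose that $\pi$ is full and surjective on objects. Call a 1-cell \emph{vertical} if $\pi$ sends it to an identity.

A \emph{system of canonical cells} assigns a 2-cell $c_{f,f'}\colon f\Rightarrow f'$ to each parallel pair with $\pi f=\pi f'$, subject to the following conditions.
\begin{itemize}
\item[(C1)] $c_{f,f}=\id$ and $c_{f',f''}\cdot c_{f,f'}=c_{f,f''}$.
\item[(C2)] Canonical cells are closed under horizontal composition, and under whiskering by objects on either side.
\item[(C3)] If $k$ is vertical, then $\Sigma_{f,k}$ and $\Sigma_{k,f}$ are canonical for every $f$.
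\end{itemize}
\end{defn}

\begin{prop}\label{prop:quotient}
Given a system of canonical cells, $N$ underlies a permutative Gray-monoid $\cN$, and $\pi$ extends to a strict biequivalence $\cW\to\cN$.
\end{prop}

\begin{proof}
Two objects with the same image are joined by a vertical 1-cell, because $\pi$ is full. Parallel vertical 1-cells are canonically isomorphic, so all vertical 1-cells are equivalences.

Consider 2-cells $\alpha\colon f\Rightarrow g$ in $\cW(x,y)$ and $\alpha'\colon f'\Rightarrow g'$ in $\cW(x',y')$, with $\pi f=\pi f'$ and $\pi g=\pi g'$. Choose vertical 1-cells $i\colon x\to x'$ and $j\colon y\to y'$. Write $\alpha\equiv\alpha'$ if
\begin{equation}\label{eq:equiv}
c_{j\circ g,\,g'\circ i}\cdot(j*\alpha)=(\alpha'*i)\cdot c_{j\circ f,\,f'\circ i}.
\end{equation}
By (C1), (C2) and the interchange law in a 2-category, this condition does not depend on $i$ and $j$. Taking identities and composites of vertical 1-cells shows that $\equiv$ is reflexive and transitive.

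Since $i$ is an equivalence, for given $\alpha$, $f'$ and $g'$ there is exactly one $\alpha'$ with $\alpha\equiv\alpha'$. This implies symmetry. Indeed, if $\alpha\equiv\alpha'$, choose $\alpha''\colon f\Rightarrow g$ with $\alpha'\equiv\alpha''$. Then $\alpha\equiv\alpha''$, so $\alpha''=\alpha$.

Define the 2-cells of $\cN$ to be the $\equiv$-classes. Pasting two instances of \eqref{eq:equiv} shows that vertical and horizontal composition respect $\equiv$. We may therefore compose classes by choosing composable representatives. This makes $\cN$ a 2-category and $\pi$ a 2-functor that is bijective on the 2-cells between any parallel pair. So $\pi$ is a biequivalence. It sends canonical cells to identities.

Next we check that whiskering descends. If $\alpha\equiv\alpha'$, then $\alpha b\equiv\alpha'b$ by (C2). If $k\colon b\to b'$ is vertical, then $\alpha b\equiv\alpha b'$. To see this, take $i=xk$ and $j=yk$. By (C3), equation \eqref{eq:equiv} then expresses the naturality of $\Sigma_{-,k}^{-1}$ with respect to $\alpha$. Left whiskering is treated in the same way.

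To see that $\Sigma$ descends, suppose $\pi f=\pi f'$, and choose $i$ and $j$ as above. Naturality with respect to $c_{j\circ f,\,f'\circ i}$ gives $\Sigma_{j\circ f,\,g}\equiv\Sigma_{f'\circ i,\,g}$. By (G1), the left side is the pasting of $\Sigma_{f,g}$ with $\Sigma_{j,g}$. The latter is canonical and $\pi j$ is an identity, so the left side is equivalent to $\Sigma_{f,g}$. Likewise the right side is equivalent to $\Sigma_{f',g}$. The same argument applies in the second variable.

Thus all the operations are defined on $\cN$ and preserved by $\pi$. Any instance of an axiom in $\cN$ can be lifted to $\cW$, by lifting first its objects, then its 1-cells, and then its 2-cells. Hence the axioms hold in $\cN$.
\end{proof}

\section{Changing the monoid of objects}\label{sec:words}

We now prove Theorem~\ref{thm:change}. The 1-cells of $\cN$ will be formal words in the morphisms of $P$ and the 1-cells of $\cD$. The main task is to show that the relations among words are realized coherently by 2-cells of $\cD$.

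We begin with two reductions. First, we may assume that $p$ is surjective on objects. To arrange this, consider the monoid of pairs $(y,u)$, where $y\in\ob\cE$ and $u$ is a morphism of $P$ with source $py$. Pull $\cE$ back along $(y,u)\mapsto y$. Send $(y,u)$ to the target of $u$, and send a 1-cell $q\colon(y,u)\to(y',u')$ to $u'\circ pq\circ u^{-1}$. This is a strict biequivalence to $dP$, and it is surjective on objects.

Second, we replace $\cD$ by its pullback along $\ob\cE\to\ob\cD$, so that $F$ is the identity on objects. We then omit $F$ from the notation.

Because $p$ is a biequivalence to $dP$, it is full on 1-cells. Moreover, there is exactly one 2-cell $q\Rightarrow q'$ between parallel 1-cells of $\cE$ if $pq=pq'$, and there is none otherwise. For $s\in\ob\cE$ and a morphism $u$ of $P$, we abbreviate $p(s)u$ to $su$.

\subsection{Words and moves}

Extend every 1-cell of $\cD$ to an adjoint equivalence. This gives a set of \emph{letters} with a free involution $g\mapsto\bar g$ and the following data. Each letter has a value $|g|\colon s_g\to t_g$ in $\cD$, with $s_{\bar g}=t_g$, and every 1-cell of $\cD$ is the value of a letter. There are invertible 2-cells $\varepsilon_g\colon|\bar g|\circ|g|\Rightarrow\id$ that satisfy the triangle identities
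\begin{equation}\label{eq:triangle}
|g|*\varepsilon_g=\varepsilon_{\bar g}*|g|.
\end{equation}

\begin{defn}
Let $x,y\in\ob\cE$. A \emph{word} from $x$ to $y$ of length $n\ge0$ is a sequence
\[
w=(q_0;\ g_1,a_1;\ q_1;\ \dots;\ g_n,a_n;\ q_n).
\]
Here $g_i$ is a letter with source $s_i$ and target $t_i$, each $a_i$ is an object of $\cE$, and $q_i\colon t_ia_i\to s_{i+1}a_{i+1}$ is a 1-cell of $\cE$. We read $t_0a_0$ as $x$ and $s_{n+1}a_{n+1}$ as $y$. The \emph{value} of $w$ is the 1-cell
\[
|w|=q_n\circ(|g_n|a_n)\circ\cdots\circ q_1\circ(|g_1|a_1)\circ q_0
\]
of $\cD$. Words are composed by concatenating them and composing the two adjacent 1-cells of $\cE$. The word $wb$ is obtained by replacing each $q_i$ with $q_ib$ and each $a_i$ with $a_ib$. We identify the 1-cells of $\cE$ with the words of length zero.
\end{defn}

\begin{defn}
There are two kinds of \emph{moves} between parallel words.
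\begin{enumerate}
\item Let $w$ and $w'$ have the same sequence of letters. A \emph{slide} $w\to w'$ is a family of morphisms $u_i\colon pa_i\to pa_i'$ of $P$ such that
\begin{equation}\label{eq:slide}
pq_i'\circ(t_iu_i)=(s_{i+1}u_{i+1})\circ pq_i\qquad(0\le i\le n),
\end{equation}
where $t_0u_0$ and $s_{n+1}u_{n+1}$ are read as identities.
\item Suppose that $g_{i+1}=\bar g_i$, $a_{i+1}=a_i$ and $q_i=\id$. The \emph{cancellation at $i$} replaces the part of $w$ from $q_{i-1}$ through $q_{i+1}$ by $q_{i+1}\circ q_{i-1}$.
\end{enumerate}
We write $\sim$ for the equivalence relation generated by the moves.
\end{defn}

Each move $w\to w'$ determines an invertible 2-cell $|w|\Rightarrow|w'|$. For a cancellation, it is $\varepsilon_{g_i}a_i$ horizontally composed with identities. For a slide, choose lifts $\tilde u_i\colon a_i\to a_i'$ in $\cE$, and form the ladder with sides $|w|$ and $|w'|$ and rungs
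\[
\id_x,\ s_1\tilde u_1,\ t_1\tilde u_1,\ \dots,\ s_n\tilde u_n,\ t_n\tilde u_n,\ \id_y.
\]
Fill the square containing $q_i$ and $q_i'$ with the unique 2-cell of $\cE$ provided by \eqref{eq:slide}. Fill the square containing $|g_i|$ with $\Sigma_{|g_i|,\tilde u_i}^{-1}$. The 2-cell of the slide is the pasting of this ladder.

\begin{lem}\label{lem:slides}
There is at most one slide between two words. Its 2-cell does not depend on the lifts. Slides form a groupoid, and the assignment of 2-cells is functorial.
\end{lem}

\begin{proof}
Since $P$ is a groupoid with faithful translations, \eqref{eq:slide} determines $u_1,u_2,\dots,u_n$ in turn. Two lifts of $u_i$ are joined by a 2-cell of $\cE$. The two ladders then agree, by the naturality of $\Sigma$ and the uniqueness of 2-cells in $\cE$.

Slides compose and invert componentwise. For a composite slide we may use the composite lifts. By (G1) and the uniqueness of 2-cells in $\cE$, the resulting ladder is the pasting of the two given ladders. Identity lifts give the identity 2-cell.
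\end{proof}

\begin{prop}\label{prop:coherence}
If $w\sim w'$, then all chains of moves and inverse moves from $w$ to $w'$ determine the same 2-cell $c_{w,w'}\colon|w|\Rightarrow|w'|$.
\end{prop}

\begin{proof}
Call $w$ \emph{reducible at $i$} if $g_{i+1}=\bar g_i$ and $pq_i=t_iu$ for some $u\colon pa_i\to pa_{i+1}$. This property is invariant under slides. If it holds, a slide with $u_{i+1}=u^{-1}$ and all other components identities takes $w$ to a word that admits a cancellation at $i$. This slide need only change $q_i$, $a_{i+1}$ and $q_{i+1}$.

Suppose that two words admitting a cancellation at $i$ are related by a slide. Equation \eqref{eq:slide} gives $t_iu_i=t_iu_{i+1}$, so $u_i=u_{i+1}$. Omitting these two components gives a slide between the cancelled words. We claim that the resulting square of moves gives a commutative square of 2-cells.

Choose the same lift $\tilde u$ for $u_i$ and $u_{i+1}$. The three middle squares of the ladder then paste to $\Sigma_{|\bar g_i|\circ|g_i|,\,\tilde u}^{-1}$. Naturality with respect to $\varepsilon_{g_i}$ carries this cell to $\Sigma_{\id,\tilde u}^{-1}=\id$. The two neighboring squares then paste to the unique 2-cell of $\cE$ used in the shorter ladder, which proves the claim. By Lemma~\ref{lem:slides}, \emph{reduction at $i$} is thus well defined on slide classes, together with its 2-cell.

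Now suppose that $w$ is reducible at both $i$ and $j$, with $i<j$. Perform the slide described above at $i$ and then at $j$. We reach a word that admits both cancellations. If $j>i+1$, the two cancellations commute, and so do their 2-cells. If $j=i+1$, they produce the same word, and their 2-cells agree by \eqref{eq:triangle}.

Reductions decrease length. We show by induction on length that any two maximal sequences of reductions from $w$ end in the same slide class, with 2-cells that agree under the slide. If the first steps coincide, apply the inductive hypothesis. If they differ, the previous paragraph brings them to a common slide class with equal 2-cells, and we apply the inductive hypothesis after each first step.

So every word $w$ has a normal form $\nu(w)$, which we choose once for each irreducible slide class, and a well-defined 2-cell $\gamma_w\colon|w|\Rightarrow|\nu(w)|$. A move $w\to w'$ preserves the normal form, and its 2-cell is $\gamma_{w'}^{-1}\cdot\gamma_w$. The same formula therefore holds for every chain of moves and inverse moves.
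\end{proof}

We define the left whiskering of a word $w\colon x\to y$ by
\[
bw=\beta_{y,b}\circ(wb)\circ\beta_{b,x}.
\]
By (P2), $|bw|=b|w|$, and on words of length zero this is the whiskering of $\cE$.

\begin{lem}\label{lem:properties}
The relation $\sim$ and the cells $c_{w,w'}$ are compatible with composition of words and with whiskering on both sides. For a word $w\colon x\to y$ and a 1-cell $q\colon b\to b'$ of $\cE$, we have
\[
(wb')\circ(xq)\sim(yq)\circ(wb),
\]
and the corresponding 2-cell is $\Sigma_{|w|,q}$.
\end{lem}

\begin{proof}
Composing a move with a word gives a move, and its 2-cell is the horizontal composite with an identity. Whiskering a move on the right by $b$ gives a move, and by (G2) its 2-cell is whiskered by $b$. The case of left whiskering follows from these two cases and (P2) for 2-cells.

By (G1), it suffices to prove the last assertion for words that generate under composition. If $w$ has length zero, then $\Sigma_{w,q}$ comes from $\cE$, and so it is the 2-cell of the empty slide. If $w=(\id;\,g,a;\,\id)$, then $p(aq)$ is a slide from the right side to the left side. Its 2-cell is $\Sigma_{|g|,aq}^{-1}=\Sigma_{|g|a,q}^{-1}$, as required.
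\end{proof}

\subsection{Proof of Theorem~\ref{thm:change}}

Write $w\approx w'$ if $w\sim w'$ and $c_{w,w'}$ is an identity 2-cell. By Lemma~\ref{lem:properties}, this equivalence relation is compatible with composition and whiskering. Let $W$ be the category with the objects of $\cE$ whose morphisms are the $\approx$-classes of words.

\begin{lem}\label{lem:W}
The category $W$ is premonoidal. Evaluation $w\mapsto|w|$ is a strict map to the underlying premonoidal category of $\cD$, and it is full and the identity on objects.
\end{lem}

\begin{proof}
Right whiskering is already a strict action by functors on words. Left whiskering is functorial and unital by (P1) in $\cE$. Axiom (P1) is inherited from $\cE$, and (P2) holds by definition. It remains to prove that $b(wc)\approx(bw)c$ and $b(cw)\approx(bc)w$ for $w\colon x\to y$.

Lemma~\ref{lem:properties} and (G4) give
\begin{equation}\label{eq:central}
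(y\beta_{c,b})\circ(wcb)\circ(x\beta_{b,c})\approx wbc.
\end{equation}
Expanding the symmetries by (P1) and applying \eqref{eq:central}, we find
\begin{align*}
b(wc)&=(\beta_{y,b}c)\circ(y\beta_{c,b})\circ(wcb)\circ(x\beta_{b,c})\circ(\beta_{b,x}c)\\
&\approx(\beta_{y,b}c)\circ(wbc)\circ(\beta_{b,x}c)=(bw)c.
\end{align*}
Coherence in the permutative category $S(\cE)$ and \eqref{eq:central} give
\begin{align*}
b(cw)&=\beta_{cy,b}\circ(\beta_{y,c}b)\circ(wcb)\circ(\beta_{c,x}b)\circ\beta_{b,cx}\\
&=\beta_{y,bc}\circ(y\beta_{c,b})\circ(wcb)\circ(x\beta_{b,c})\circ\beta_{bc,x}\\
&\approx\beta_{y,bc}\circ(wbc)\circ\beta_{bc,x}=(bc)w.
\end{align*}
Evaluation is constant on $\approx$-classes and preserves all the operations. It is full because $|g|$ is the value of $(\id;\,g,e;\,\id)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
Construction~\ref{con:pullback} and Lemma~\ref{lem:W} give a permutative Gray-monoid $\cW$ with underlying category $W$, and a strict biequivalence $\cW\to\cD$.

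Define \emph{$P$-words} in the same way as words, with the same letters, but with the $a_i$ and $q_i$ taken in $P$ and with $s_i,t_i$ replaced by their images under $p$. Composition, whiskerings, slides and cancellations are given by the same formulas. Let $N$ be the category with objects $\ob P$ whose morphisms are $P$-words modulo moves. It is a groupoid: a $P$-word is inverted by reversing it, inverting each $q_i$, and replacing each $g_i$ with $\bar g_i$.

Applying $p$ to the entries of a word defines a functor $\pi\colon W\to N$ that preserves products of objects, whiskerings and symmetries. It is full and surjective on objects because $p$ is. Consequently $N$ is premonoidal and $\pi$ is a strict map.

We claim that parallel words have the same image in $N$ exactly when they are related by $\sim$. Moves of words clearly map to moves of $P$-words. Conversely, every $P$-word lifts with any prescribed lifts of its endpoints. Two such lifts are related by a slide with identity components. A slide of $P$-words is a slide between any of their lifts. A cancellation at $i$ lifts once we choose $a_{i+1}=a_i$ and $q_i=\id$. This proves the claim.

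Proposition~\ref{prop:coherence} therefore supplies a 2-cell $c_{w,w'}$ of $\cW$ for each parallel pair with the same image in $N$. It depends only on the $\approx$-classes of $w$ and $w'$. Condition (C1) follows from that proposition, and (C2) follows from Lemma~\ref{lem:properties}.

For (C3), let $k$ be vertical. By the claim, $k\sim q$ for some 1-cell $q$ of $\cE$ with $pq=\id$. The cell $\Sigma_{f,q}$ is canonical by Lemma~\ref{lem:properties}. Naturality with respect to $c_{k,q}$ shows that $\Sigma_{f,k}$ is canonical. By (G3), so is $\Sigma_{k,f}$.

Proposition~\ref{prop:quotient} now gives a permutative Gray-monoid $\cN$ with underlying groupoid $N$, and strict biequivalences
\[
\cD\longleftarrow\cW\longrightarrow\cN.
\]
On objects these maps are $F$ and $p$. Hence $\cN$ is a strict Picard 2-category with all the required properties.
\end{proof}

\end{document}
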